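\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\a}{\mathfrak a}
\newcommand{\z}{\mathfrak z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The product formula away from the walls]{Positivity and sharp estimates\\ for the product formula away from the walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
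We study the kernel of the product formula for the Heckman--Opdam hypergeometric functions. For geometric multiplicities it is the density of a convolution of orbital measures. For every irreducible reduced root system of rank at least two and all real multiplicities $k\ge1$, we prove that the kernel is nonnegative when its arguments lie outside a fixed neighbourhood of the walls. In that region it is supported exactly on the Horn polytope and satisfies an explicit two-sided estimate, uniformly up to the boundary of the polytope. For all $k>0$ the same estimate holds for local averages, and it holds pointwise for products of sufficiently many factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G/K$ be a Riemannian symmetric space of noncompact type. Its spherical functions satisfy a product formula
\begin{equation}\label{product}
F_\lambda(X_1)\cdots F_\lambda(X_q)=\int F_\lambda(H)\,d\mu_{X_1,\dots,X_q}(H),
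\end{equation}
where $\mu_{X_1,\dots,X_q}$ is the radial part of the convolution $\delta^\natural_{e^{X_1}}\star\dots\star\delta^\natural_{e^{X_q}}$ of orbital measures. Graczyk and Sawyer showed that this measure has a density for regular arguments \cite{GS2}. They went on to determine the singular pairs for which a density exists on the classical spaces; see \cite{GS3} and the references there.

Two further questions concern the density itself. The first is its size. The second is its sign when no group is present. The spherical functions belong to the family of hypergeometric functions of Heckman and Opdam, in which the root multiplicities are arbitrary positive numbers $k_\alpha$. Formula \eqref{product} remains true with a compactly supported distribution $\mu_{X_1,\dots,X_q}$ \cite{Tr}. Whether this distribution is positive is a long-standing problem; see \cite{Ro1,RV}, and \cite{GM} for its random matrix version.

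Both questions were answered in rank one by Flensted-Jensen and Koornwinder \cite{FK}. In higher rank the density is explicit for complex groups \cite{GS1}. On every symmetric space its support is a Horn polytope, which depends only on the Weyl group \cite{KLM1}. R\"osler proved positivity for three continuous series of multiplicities of type $BC$ \cite{Ro2}, and for radial functions in the rational theory \cite{Ro1}. Recently McSwiggen and Sahi proved the positivity of the Laplace representation of a single hypergeometric function \cite{MS}, and Mergny settled the high temperature limit in type $A$ \cite{Me}.

The present paper answers both questions away from the walls of the Weyl chamber. In Section \ref{prelim} we define the kernel $\mathcal K$ of \eqref{product}, the Horn polytope $\Hc(X_1,\dots,X_q)$, and the volume function $V$. The last is an explicit piecewise polynomial which does not depend on $k$. For $H$ in the polytope and a root $\alpha$, let
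\begin{equation}\label{halpha}
h_\alpha=\max\{t\in[0,1]\colon H\pm t\alpha^\vee\in\Hc(X_1,\dots,X_q)\}.
\end{equation}
With $H^*=-w_0H$, where $w_0$ is the longest element of the Weyl group, put
\[
E=e^{-\ip{\rho}{X_1+\dots+X_q-H}}\;V(X_1,\dots,X_q,H^*)\prod_{\alpha>0}h_\alpha^{(q-1)(k_\alpha-1)}.
\]
Our main result is the following.

\begin{thmA}
Let $\Sigma$ be an irreducible reduced root system of rank at least $2$, let $k>0$ be a multiplicity function and let $q\ge2$. There are constants $R$ and $C$ such that the following holds whenever every positive root exceeds $R$ on $X_1,\dots,X_q$ and $H$.
\begin{enumerate}
\item[(i)] The kernel $\mathcal K$ vanishes for $H$ outside the Horn polytope.
\item[(ii)] Suppose that
\begin{equation}\label{hyp}
\text{for every root $\alpha$,}\qquad (q-1)k_\alpha>1\quad\text{or}\quad k_\alpha=1 .
\end{equation}
For $q=2$ this means $k\ge1$. Then $\mathcal K$ is continuous and nonnegative, and in the interior of the polytope
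\[
C^{-1}E\le \mathcal K(X_1,\dots,X_q;H)\le C\,E .
\]
\item[(iii)] For every $k>0$ the same two inequalities hold for the average $\overline{\mathcal K}$ of $\mathcal K$ at the scales $h_\alpha$ (Definition \ref{average}).
\end{enumerate}
\end{thmA}

Theorem A does not settle the positivity problem completely. It says nothing near the walls, and when \eqref{hyp} fails it gives positivity only for averages.

In Section \ref{tools} we express the kernel as a series of convolutions of $V$ and we estimate finite differences of such convolutions. Section \ref{necessity} proves (i) by an induction on the rank. Section \ref{sufficiency} proves (ii) and (iii). The main difficulty is near the boundary of the polytope, where the leading term vanishes and an ordinary error estimate is useless. We use (i) to write the value of the kernel as a finite difference in which all the other points lie outside the polytope. The errors then vanish as fast as the leading term. Section \ref{applications} returns to symmetric spaces.

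Several ingredients have well-known antecedents. The recursion in Lemma \ref{HC} is used as in Gangolli \cite{Ga}. The appearance of $V$ as a leading term parallels that of tensor product multiplicities in spherical Hecke algebras \cite{KLM2}. Differences of truncated powers are box splines \cite{BHR}. The local form of $V$ in Step 2 of Section \ref{sufficiency} is of the type studied in \cite{GLS}, and the root count in Step 3 is a form of Levi-movability \cite{BK,Re}. We prove these two steps directly.

\section{Preliminaries and definitions}\label{prelim}

Let $\Sigma$ be a reduced crystallographic root system spanning a Euclidean space $\a$ of dimension $r$. We write $\Sigma^+$, $\a^+$, $W$ and $Q^+$ for the positive roots, the open chamber, the Weyl group and the monoid generated by $\Sigma^+$. The height of $\gamma\in Q^+$ is denoted by $|\gamma|$. Put
\[
\alpha^\vee=\frac{2\alpha}{\ip\alpha\alpha},\qquad \lambda_\alpha=\ip\lambda{\alpha^\vee},\qquad \pi(\lambda)=\prod_{\alpha>0}\lambda_\alpha .
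\]
For a $W$-invariant function $k>0$ on $\Sigma$, let
\[
\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha,\qquad
\delta(X)=\prod_{\alpha>0}\Bigl(2\sinh\frac{\ip\alpha X}2\Bigr)^{2k_\alpha}.
\]
The $c$-function is
\[
c(\lambda)=c_1\frac{b(\lambda)}{\pi(\lambda)},\qquad b(\lambda)=\prod_{\alpha>0}b_\alpha(\lambda_\alpha),\qquad
b_\alpha(z)=\frac{\Gamma(k_\alpha)\Gamma(1+z)}{\Gamma(k_\alpha+z)},
\]
where $c_1>0$ is fixed by $c(\rho)=1$. Fourier transforms are taken with $e^{-i\ip\xi x}$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

\subsection*{Hypergeometric functions}
Let $F_\lambda$ be the hypergeometric function and put $\Fc_\lambda=\delta^{1/2}F_\lambda$ on $\a^+$. We need the following facts from \cite[Part I, Ch.~4]{HS} and \cite{Op}.

\smallskip\noindent
(F1) $F_\lambda(X)$ is entire and $W$-invariant in $\lambda$. It satisfies $F_{-\lambda}(X)=F_\lambda(X^*)$ and $|F_\lambda(X)|\le|W|^{1/2}e^{|\operatorname{Re}\lambda||X|}$. Moreover $\mathcal L\Fc_\lambda=\ip\lambda\lambda\Fc_\lambda$, where
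\[
\mathcal L=\Delta-\sum_{\alpha>0}\frac{k_\alpha(k_\alpha-1)\ip\alpha\alpha}{4\sinh^2(\ip\alpha X/2)}.
\]

\smallskip\noindent
(F2) We have $\Fc_\lambda=\sum_{w\in W}c(w\lambda)\Phi_{w\lambda}$, where
\[
\Phi_\lambda(X)=\sum_{\gamma\in Q^+}a_\gamma(\lambda)e^{\ip{\lambda-\gamma}X},\qquad a_0=1.
\]
The functions $\Phi_\lambda$ and $a_\gamma$ are meromorphic in $\lambda$. Their poles are at most simple and lie on the hyperplanes $\lambda_\alpha\in\{1,2,\dots\}$, $\alpha>0$.

\smallskip\noindent
(F3) The operator $\mathcal L$ belongs to a commutative algebra of differential operators whose principal symbols are the $W$-invariant polynomials. Let $(P_l)$ be a homogeneous basis of the $W$-harmonic polynomials. The space $\mathcal S_\lambda$ of joint eigenfunctions on $\a^+$ with parameter $\lambda$ contains the $\Phi_{w\lambda}$. For each $X\in\a^+$, the map $\psi\mapsto(\partial(P_l)\psi(X))_l$ identifies $\mathcal S_\lambda$ with $\C^{|W|}$.

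\smallskip\noindent
(F4) The transform $g\mapsto\int_{\a^+}gF_{-i\xi}\,\delta$ is inverted by integration against $F_{i\xi}\,d\mathsf p(\xi)$, where $d\mathsf p(\xi)=|W|^{-1}(2\pi)^{-r}|c(i\xi)|^{-2}d\xi$. The inverse transform of an invariant Paley--Wiener function of type $T$ is supported in the ball of radius $T$.

\subsection*{The kernel}
For $\theta=(X_1,\dots,X_{q+1})\in\a^{q+1}$, the \emph{depth} $\dep\theta$ is the least of the numbers $\ip\alpha{X_j}$ with $\alpha>0$. When $\dep\theta>0$, define
\begin{equation}\label{defN}
N(\theta)=\lim_{\varepsilon\to0}\int_\a\prod_{j=1}^{q+1}\Fc_{i\xi}(X_j)\,e^{-\varepsilon|\xi|^2}d\mathsf p(\xi).
\end{equation}
The limit is taken in the sense of distributions in $X_{q+1}$. By (F4), the restriction of $\mu_{X_1,\dots,X_q}$ to $\a^+$ is $\mathcal K\,dH$, with
\begin{equation}\label{KN}
\mathcal K(X_1,\dots,X_q;H)=\Bigl(\frac{\delta(H)}{\delta(X_1)\cdots\delta(X_q)}\Bigr)^{1/2}N(X_1,\dots,X_q,H^*).
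\end{equation}
At depth at least $1$, the first factor is $\asymp e^{-\ip\rho{X_1+\dots+X_q-H}}$.

\subsection*{The Horn cone and its volume function}
Regard $\a$ as a Cartan subalgebra of a compact Lie algebra with root system $\Sigma$.

\begin{definition}
The \emph{Horn cone} $\Hc$ is the set of $\theta\in(\overline{\a^+})^{q+1}$ such that the sum of the adjoint orbits of $X_1,\dots,X_{q+1}$ contains $0$. The \emph{Horn polytope} is
\[
\Hc(X_1,\dots,X_q)=\{H\colon (X_1,\dots,X_q,H^*)\in\Hc\}.
\]
\end{definition}

The set $\Hc$ is a convex polyhedral cone with nonempty interior \cite{BS}. It projects onto $(\overline{\a^+})^q$, so for regular $X_1,\dots,X_q$ interior points of the polytope correspond to interior points of $\Hc$.

\begin{definition}\label{average}
For $\theta$ in the interior of $\Hc$, let $h_\alpha(\theta)$ be the largest $t\le1$ such that $\theta\pm(0,\dots,0,t\alpha^\vee)\in\Hc$. Up to the permutation $-w_0$ of $\Sigma^+$, these are the numbers \eqref{halpha}. Fix a smooth even probability density $\varphi$ on $\R$, supported in $|t|\le1/(2|\Sigma^+|)$, with $\varphi(0)>0$. Put
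\[
\overline N(\theta)=\int N\Bigl(X_1,\dots,X_q,X_{q+1}-\sum_{\alpha>0}t_\alpha h_\alpha(\theta)\alpha^\vee\Bigr)\prod_{\alpha>0}\varphi(t_\alpha)\,dt_\alpha .
\]
We define $\overline{\mathcal K}$ by \eqref{KN}, with $\overline N$ in place of $N$.
\end{definition}

From now on $\Sigma$ is irreducible of rank at least $2$, except in Lemma \ref{HC} and Section \ref{necessity}, where it is arbitrary. Let $A_\lambda(X)=\sum_w\det(w)e^{\ip{w\lambda}X}$, and define on $\a^{q+1}$
\begin{equation}\label{defV}
V(\theta)=\frac1{|W|(2\pi)^r}\int_\a\frac{\pi(-i\xi)}{\pi(i\xi)^q}\prod_{j=1}^{q+1}A_{i\xi}(X_j)\,d\xi,
\end{equation}
regularized as in \eqref{defN}. This is the volume function of Horn's problem \cite{CMZ}.

Let $T$ be the truncated power of the positive coroots, each repeated $q-1$ times. Thus $T$ is the density of the image of Lebesgue measure on the positive orthant under $(t_{\alpha,j})\mapsto\sum t_{\alpha,j}\alpha^\vee$. A shift of contour gives
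\begin{equation}\label{VT}
V(\theta)=(-1)^{|\Sigma^+|}\sum_{w_1,\dots,w_q}\det(w_1\cdots w_q)\,T\Bigl(X_{q+1}+\sum_{j\le q}w_jX_j\Bigr).
\end{equation}
So $V$ is continuous, antisymmetric in each variable and homogeneous of degree $d=(q-1)|\Sigma^+|-r$. It is a polynomial on each chamber of a central hyperplane arrangement. We fix a finite set $\mathcal A$ of linear forms on $\a^{q+1}$ defining such an arrangement, and we include in it the roots in each variable and the forms defining the facets of $\Hc$.

By Harish-Chandra's formula, $V$ is nonnegative on $(\overline{\a^+})^{q+1}$, with support $\Hc$. Up to a constant, it is the leading term of the dimension of the invariants in a tensor product \cite{He}. These dimensions do not decrease under Cartan multiplication by a nonzero invariant. Hence
\begin{equation}\label{mono}
V(\theta+\theta')\ge V(\theta)\qquad\text{for }\theta\in(\overline{\a^+})^{q+1},\ \theta'\in\Hc.
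\end{equation}

\section{Basic tools and reductions}\label{tools}

All $L^1$, $L^\infty$ and total variation norms of convolution kernels are taken with the weight $(1+|x|)^{d+r+2}$.

\begin{lemma}\label{HC}
Let $c_*>0$. There is a constant $B$ with the following properties.
\begin{enumerate}
\item[(a)] $a_\gamma(i\xi)$ is the Fourier transform of a measure $M_\gamma$ with $\|M_\gamma\|_1\le B^{|\gamma|}$.
\item[(b)] $|a_\gamma(\lambda)|\le B^{|\gamma|}$ for every $\lambda\in\a_\C$ such that all $\lambda_\alpha$ are at distance at least $c_*$ from $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equation $\mathcal L\Phi_\lambda=\ip\lambda\lambda\Phi_\lambda$ gives
\[
\ip\gamma{\gamma-2\lambda}\,a_\gamma=\sum_{\alpha>0}k_\alpha(k_\alpha-1)\ip\alpha\alpha\sum_{j\ge1}j\,a_{\gamma-j\alpha}.
\]
For $\gamma\ne0$, the function $\ip\gamma{\gamma-2i\xi}^{-1}=\int_0^\infty e^{-t\ip\gamma\gamma}e^{2it\ip\gamma\xi}dt$ is the Fourier transform of a measure whose norm is bounded independently of $\gamma$. The weight is submultiplicative, so (a) follows by induction for large $B$.

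(b) Let $n=|\gamma|\ge1$. By (F2) and the recursion,
\[
P(\lambda)=a_\gamma(\lambda)\prod_{\alpha>0}\prod_{j=1}^n(\lambda_\alpha-j)
\]
is a polynomial. By (a), $|P(i\xi)|\le B^n\prod_\alpha(n+|\xi_\alpha|)^n$, so $\deg P\le n|\Sigma^+|$.

Write $\lambda=\eta+i\xi$. On the segment $[-i,i]$, the polynomial $z\mapsto P(i\xi+z\eta)$ is bounded by $B^n\prod(n+2|\lambda_\alpha|)^n$. By Bernstein's inequality, its value at $z=1$ is at most $(1+\sqrt2)^{n|\Sigma^+|}$ times this bound. Finally, $\prod_{j\le n}|z-j|\ge C^{-n}(n+|z|)^n$ when $\operatorname{dist}(z,\Z)\ge c_*$. This is clear for $|z|\ge2n$ and follows from Stirling's formula otherwise. It remains to enlarge $B$.
\end{proof}

We now distribute the Plancherel density among the $q+1$ variables. Put $\sigma_\alpha=0$ if $k_\alpha=1$. Otherwise choose a small $\sigma_\alpha>0$ depending only on $k_\alpha$. Let
\[
\tau_\alpha=(q-1)k_\alpha-q\sigma_\alpha .
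\]
Under \eqref{hyp} we can and do arrange that $\tau_\alpha>1$, unless $q=2$ and $k_\alpha=1$. Define on $\R$
\[
\beta_\alpha(x)=\frac{b_\alpha(ix)}{|b_\alpha(ix)|}(1+x^2)^{-\sigma_\alpha/2},\qquad
\beta'_\alpha(x)=b_\alpha(ix)|b_\alpha(ix)|^{q-2}(1+x^2)^{q\sigma_\alpha/2}.
\]
By Stirling's formula, $\beta_\alpha$ is a symbol of order $-\sigma_\alpha$, and $\beta'_\alpha(x)(1+ix)^{1-q}$ is a symbol of order $-\tau_\alpha$. Let $\nu$ be the rapidly decreasing distribution on $\a^{q+1}$ with
\[
\hat\nu(\xi^1,\dots,\xi^{q+1})=\prod_{\alpha>0}\beta_\alpha(\xi^1_\alpha)\cdots\beta_\alpha(\xi^q_\alpha)\,\beta'_\alpha(\xi^{q+1}_\alpha).
\]
The functions $|b(i\xi)|$ and $\prod(1+\xi_\alpha^2)^{\sigma_\alpha}$ are $W$-invariant. Therefore
\begin{equation}\label{nuhat}
\hat\nu(w_1\xi,\dots,w_{q+1}\xi)=\frac{b(iw_1\xi)\cdots b(iw_{q+1}\xi)}{b(i\xi)\,b(-i\xi)}\qquad(w_j\in W).
\end{equation}
For $\gamma\in(Q^+)^{q+1}$ we write $M_\gamma=\bigotimes_j M_{\gamma_j}$ and $|\gamma|=\sum_j|\gamma_j|$.

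\begin{prop}\label{transfer}
If $\dep\theta$ is large enough, then
\[
N(\theta)=c_1^{q-1}\sum_{\gamma\in(Q^+)^{q+1}}e^{-\ip\gamma\theta}\,(M_\gamma*\nu*V)(\theta)
\]
as distributions in $X_{q+1}$.
\end{prop}

\begin{proof}
Insert (F2) in \eqref{defN}, and use $c(w\lambda)=c_1\det(w)b(w\lambda)/\pi(\lambda)$. For a given $\gamma$ we get $c_1^{q-1}e^{-\ip\gamma\theta}$ times the integrand of \eqref{defV}, with each exponential $\prod_je^{i\ip{w_j\xi}{X_j}}$ multiplied by $\prod_ja_{\gamma_j}(iw_j\xi)$ and by the right side of \eqref{nuhat}. This is the effect of convolution with $M_\gamma*\nu$. The factor $e^{-\varepsilon|\xi|^2}$ acts on $V$ as an approximate identity in the last variable. Lemma \ref{HC}(a) justifies the summation and the limit.
\end{proof}

We next measure the regularity of $V$ along the roots. Let $\partial_\alpha$ be the derivative along $\alpha^\vee$ in the last variable. For a continuous function $f$ on $\a^{q+1}$ and $p\in\a^{q+1}$, put
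\[
\|f\|_p=\sup\int_{|X-p_{q+1}|\le1}\Bigl|\prod_{\alpha>0}\partial_\alpha^{n_\alpha}f\Bigr|(X_1,\dots,X_q,dX),\qquad
\|f\|_*=\sup_p\frac{\|f\|_p}{(1+|p|)^{d+1}}.
\]
The integral is a total variation, and the first supremum is over $0\le n_\alpha\le q-1$ and $|X_j-p_j|\le1$. These derivatives of $T$ are truncated powers, hence measures. So $\|V\|_p$ is locally bounded in $p$.

Let $V^p$ be the function which equals $V(p+\cdot)$ near $0$ and is a polynomial on each chamber of $\mathcal A$. The functions $V^p$ span a finite-dimensional space $\mathcal V$. Near $0$, the homogeneous components of $V^p$ are linear combinations of the functions $V(p+t\,\cdot)$, $0<t\le1$. By homogeneity, $\|f\|_p$ is therefore locally bounded in $p$ for each $f\in\mathcal V$.

\begin{definition}\label{settled}
A sequence $\theta_n\in\a^{q+1}$ is \emph{settled} if, for each $\ell\in\mathcal A$, the sequence $\ell(\theta_n)$ is bounded, tends to $+\infty$, or tends to $-\infty$. We then write $\theta_n=p_n+v_n$, where $p_n$ is the orthogonal projection of $\theta_n$ on the common kernel of the bounded forms.
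\end{definition}

Every sequence has a settled subsequence. For a settled sequence, $v_n$ is bounded, and $V(p_n+\cdot)=V^{p_n}$ on any given bounded set for large $n$.

\begin{lemma}\label{localnorm}
There is a constant $C$ such that $\|V\|_p\le C\sup_v(1+|v|)^{-d}|V(p+v)|$ for all $p$.
\end{lemma}

\begin{proof}
Otherwise the ratio of the two sides tends to infinity along a settled sequence $p_n+v_n$. Since $\mathcal V$ has finite dimension and $v_n$ is bounded, $\|V^{p_n}\|_{v_n}\le C\sup_{|v|\le1}|V^{p_n}(v)|$. This is a contradiction.
\end{proof}

Write $D_xf=f-f(\cdot-x)$, and fix an integer $m\ge1+\max_\alpha\max(\sigma_\alpha,\tau_\alpha)$.

\begin{lemma}\label{oned}
Let $\kappa$ be a distribution on $\R$ whose Fourier transform is a symbol of order $-\tau$, with $\tau\le m-1$. For $0<s\le s_0$ and $0\le j\le m$, consider the inequalities
\begin{equation}\label{onedest}
s^{m-j}\|D_s^j\kappa\|_1\le Cs^\tau,\qquad s^{m-j}\|D_s^j\kappa\|_\infty\le Cs^{\tau-1}.
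\end{equation}
\begin{enumerate}
\item[(a)] The first holds if $\tau>0$, or if $\tau=0$ and $\hat\kappa=1$.
\item[(b)] The second holds if $\tau>1$, or if $\tau=1$ and $\hat\kappa=(1+ix)^{-1}$.
\item[(c)] Both hold for every $\tau$ if $\kappa$ is first convolved with $h^{-1}\psi(\cdot/h)$, where $h\asymp s$ and $\psi\in C_c^\infty(-1,1)$. The constant is then controlled linearly by finitely many derivatives of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the two special cases $\kappa$ is $\delta_0$ or $e^{-t}\mathbf 1_{t>0}$, and the bounds are immediate.

In general, decompose $\kappa=\sum_{n\ge0}\kappa_n$ into dyadic frequency pieces. The symbol estimates give $\|D_s^j\kappa_n\|_1\le C\min(1,2^ns)^j2^{-n\tau}$. For $\tau>0$ the sum over $n$ is at most $C(s^\tau+s^j(1+|\log s|))$. This gives the first inequality, because $m\ge\tau+1$. The $L^\infty$ norms obey the same bounds with $\tau-1$ in place of $\tau$. In case (c) each piece gains a factor $(1+2^ns)^{-L}$, with $L$ as large as we please, so the same sums converge for every $\tau$.
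\end{proof}

Let $\Psi\subset\Sigma$ satisfy $\Psi\cap-\Psi=\emptyset$, and let $u_1,\dots,u_q\in W$ and $u_{q+1}=1$. Let $x_{\alpha,j}\in\a^{q+1}$ have $j$-th component $u_j\alpha^\vee$ and all other components zero. Given $s_\alpha\in(0,s_0]$ for $\alpha\in\Psi$, put $s_{-\alpha}=s_\alpha$, and put $s_\alpha=1$ for $\alpha\notin\pm\Psi$. Define
\begin{equation}\label{defD}
\mathsf D=\prod_{\alpha\in\Psi}\prod_{j=1}^{q+1}(D_{s_\alpha x_{\alpha,j}})^m,\qquad
\mathsf E_k(s)=\frac{\prod_{\alpha>0}s_\alpha^{(q-1)k_\alpha}}{\max_I\prod_{\alpha\in I}s_\alpha},
\end{equation}
where $I$ runs over the bases of $\a$ contained in $\Sigma^+$.

\begin{prop}\label{diff}
Let $\Theta$ be one of the following measures, acting in the last variable:
\begin{enumerate}
\item[(P)] the Dirac mass at $0$, provided \eqref{hyp} holds;
\item[(M)] the image of $\prod_{\alpha>0}\varphi(t_\alpha)dt_\alpha$ under $t\mapsto\sum t_\alpha h_\alpha\alpha^\vee$, where $s_\alpha/s_0\le h_\alpha\le s_\alpha$.
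\end{enumerate}
Then, for $|v|\le s_0$,
\[
\bigl|\mathsf D\bigl(\Theta*(e^{-\ip\gamma\cdot}\,M_\gamma*\nu*f)\bigr)(v)\bigr|\le C^{1+|\gamma|}\,\|f\|_*\,\mathsf E_k(s).
\]
The constant $C$ depends only on $s_0$, $\Sigma$, $k$ and $q$.
\end{prop}

\begin{proof}
We first move the exponential to the left. Passing it through $\Theta$ multiplies each copy of $\varphi$ by an exponential, and any fixed number of derivatives of the product are $O(C^{|\gamma|})$. Next,
\[
D_x(e^{-\ip\gamma\cdot}g)=e^{-\ip\gamma\cdot}\bigl(D_xg+(1-e^{\ip\gamma x})\,g(\cdot-x)\bigr),
\]
and $|1-e^{\ip\gamma x}|\le C^{|\gamma|}s_\alpha$ for $x=s_\alpha x_{\alpha,j}$. So, up to bounded translations and a factor $C^{1+|\gamma|}$, we must estimate terms without the exponential in which each $D^m$ is replaced by some $s_\alpha^{m-l}D^l$, $0\le l\le m$. The measure $M_\gamma$ costs a further factor $B^{|\gamma|}$.

Write $\nu*f=\tilde\nu*\Pi f$, where $\Pi=\prod_{\alpha>0}(1+\partial_\alpha)^{q-1}$. Then $\tilde\nu=\tilde\nu_1\otimes\dots\otimes\tilde\nu_{q+1}$, and each $\tilde\nu_j$ is a convolution of one-dimensional kernels carried by the lines $\R\alpha^\vee$. Their symbols are $\beta_\alpha$ for $j\le q$, and $\beta'_\alpha(x)(1+ix)^{1-q}$ for $j=q+1$. We let each difference operator, and each factor of $\Theta$, act on the kernel carried by its own line.

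By Lemma \ref{oned}, each of the first $q$ factors then has total variation at most $C\prod s_\alpha^{\sigma_\alpha}$. For the last factor we use the $L^\infty$ bound for the roots of a basis $I$ and the $L^1$ bound for the other roots. Its $L^\infty$ norm is thus at most $C\prod s_\alpha^{\tau_\alpha}/\prod_Is_\alpha$. Because of the weight, convolution with $\Pi f$ is bounded at $v$ by $C\|f\|_*$ times the product of these norms. Since $q\sigma_\alpha+\tau_\alpha=(q-1)k_\alpha$, the result follows.
\end{proof}

The set $\Sigma^+$ still spans $\a$ after any one root is removed. Under \eqref{hyp}, the function $\tilde\nu_{q+1}$ is therefore uniformly continuous along every coroot. By \eqref{VT} and Proposition \ref{transfer}, $N$ is then a continuous function at large depth.

\section{Necessity of Horn's condition}\label{necessity}

Consider the tempered distribution in $s\in\a$
\[
U(\theta,s)=\int_\a e^{i\ip\xi s}\prod_{j=1}^{q+1}\Fc_{i\xi}(X_j)\,d\mathsf p(\xi),
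\]
which depends smoothly on $\theta$. The integral in \eqref{defN} is its pairing with a Gaussian which concentrates at $s=0$. So part (i) of Theorem A follows from the next statement.

\begin{prop}\label{support}
For every reduced $\Sigma$ and every $k>0$ there is $R$ with the following property. If $\dep\theta>R$ and $\theta\notin\Hc$, then $U=0$ in a neighbourhood of $(\theta,0)$.
\end{prop}

We argue by induction on the rank. The definitions extend to a root system which does not span $\a$, by multiplying $\Fc_\lambda$ and $\Phi_\lambda$ by an exponential in the central variables. The distribution $U$ is then tensored with the Dirac mass of the central part of $s+\sum X_j$, and $\Hc$ acquires the equation that the central part of $\sum X_j$ is zero. So the spanning case implies the general one, and the case $\Sigma=\emptyset$ is trivial. We assume that $\Sigma$ spans $\a\ne0$.

Fix a unit vector $y\in\a$. Let $\Sigma_0=\Sigma\cap y^\perp$ and $\Sigma_0^+=\Sigma_0\cap\Sigma^+$. Objects attached to $\Sigma_0$ carry an index $0$. Let
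\[
\mathcal B_t=\{\lambda\in\a_\C\colon|\lambda-ity|<\varepsilon_1t\},
\]
with $\varepsilon_1$ so small that $|\operatorname{Im}\lambda_\alpha|\asymp t$ for $\alpha\notin\Sigma_0$ on the ball of twice this radius. Each coset in $W/W_0$ has a representative $u$ with $u\Sigma_0^+\subset\Sigma^+$. We have $\Fc_\lambda(X)=\sum_uS_u(\lambda,X)$, where
\[
S_u(\lambda,X)=\sum_{w\in W_0}c(uw\lambda)\Phi_{uw\lambda}(X).
\]
Note that $X'=u^{-1}X$ is at least as deep for $\Sigma_0$ as $X$ is for $\Sigma$.

\begin{lemma}\label{levi}
If $X$ is deep enough and $t$ is large, then
\[
S_u(\lambda,X)=\sum_lg_l(\lambda,X)\,(\partial(P^0_l)\Fc^0_\lambda)(X')\qquad(\lambda\in\mathcal B_t).
\]
The $g_l$ are holomorphic in $\lambda$ and bounded by a fixed power of $t$, locally uniformly in $X$.
\end{lemma}

\begin{proof}
Consider the matrix $J(\lambda,X')=\bigl(e^{-\ip{w\lambda}{X'}}\partial(P_l^0)\Phi^0_{w\lambda}(X')\bigr)_{l,w}$. We claim that
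\begin{equation}\label{wronski}
\det J=\pi_0(\lambda)^{|W_0|/2}\,\omega(X'),\qquad\omega\text{ nowhere zero}.
\end{equation}
By (F3), the jets of the elements of $\mathcal S^0_\lambda$ satisfy a first order linear system. For the derivative along a vector $\eta$, the $(l,l')$ entry of this system is a polynomial in $\lambda$ of degree at most $1+\deg P^0_l-\deg P^0_{l'}$. Its part of that degree is the same as for $k=0$. The trace is therefore $\sum_w\ip{w\lambda}\eta$ plus a function of $X'$ alone. By Liouville's formula, $\det J$ is a function of $\lambda$ times a nonvanishing function of $X'$. As $X'\to\infty$ in the chamber, $\det J$ tends to $\det(P_l^0(w\lambda))$, which is a nonzero multiple of $\pi_0(\lambda)^{|W_0|/2}$. This proves \eqref{wronski}.

So the $\Phi^0_{w\lambda}$ form a basis of $\mathcal S_\lambda^0$ off the hyperplanes $\lambda_\alpha\in\Z$, $\alpha\in\Sigma_0$. Define a linear form $g_\lambda$ on $\mathcal S^0_\lambda$ by
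\[
g_\lambda(\Phi^0_{w\lambda})=\frac{c(uw\lambda)}{c_0(w\lambda)}\,\Phi_{uw\lambda}(X)\qquad(w\in W_0),
\]
and let the $g_l$ be its coefficients in terms of the jet at $X'$. Then $g_\lambda(\Fc^0_\lambda)=S_u$. The quotient of $c$-functions involves only roots outside $\Sigma_0$, so it is holomorphic and polynomially bounded on the doubled ball. By Lemma \ref{HC}(b) and \eqref{wronski}, the $g_l$ are polynomially bounded wherever all $\lambda_\alpha$ are at distance at least $c_*$ from $\Z$.

We show that the $g_l$ have no poles. Let $\lambda^0$ be a generic point of a hyperplane $\lambda_\alpha\in\Z$, with $\alpha\in\Sigma_0$. Distinct elements $w$, $w'$ of $W$ give congruent exponents $w\lambda^0$, $w'\lambda^0$ modulo the root lattice only if $w'=ws_\alpha$. Since $\Fc_\lambda$ is entire, uniqueness of exponential expansions shows that the two terms of (F2) belonging to each such pair have a sum which is holomorphic at $\lambda^0$. The same holds for $\Sigma_0$.

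Take such a pair in $W_0$, and let $\alpha'$ be the positive root among $\pm w\alpha$. Label the pair so that $n=(w\lambda^0)_{\alpha'}\ge0$. By (F2), both $\Phi^0_{w'\lambda}$ and $\Phi_{uw'\lambda}$ are holomorphic at $\lambda^0$. Thus the two solutions
\[
\Phi^0_{w'\lambda}\qquad\text{and}\qquad\psi_\lambda=c_0(w\lambda)\Phi^0_{w\lambda}+c_0(w'\lambda)\Phi^0_{w'\lambda}
\]
are holomorphic at $\lambda^0$, and so are their images under $g_\lambda$. They are linearly independent at $\lambda^0$. Indeed, $\psi_{\lambda^0}$ contains the term $e^{\ip{w\lambda^0}\cdot}$ if $n>0$, and the term $\ip{\alpha'}\cdot e^{\ip{w\lambda^0}\cdot}$ if $n=0$, while the first solution does not. Different pairs have incongruent exponents. We have obtained a holomorphic frame of $\mathcal S^0_\lambda$ on which $g_\lambda$ is holomorphic, so the hyperplane is not polar.

Finally, fix a regular $\eta\in\a$. If $c_*$ is small enough, depending only on $\Sigma$ and $\eta$, then each $\lambda$ is the centre of a circle $\{\lambda+z\eta\colon|z|=\varrho\}$, $1\le\varrho\le2$, on which all coroots stay at distance at least $c_*$ from $\Z$. The maximum principle extends the bound to all of $\mathcal B_t$.
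\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
Only finitely many subsystems $\Sigma_0$ occur. Choose $R$ large enough for Lemma \ref{levi} and for the induction hypothesis for all of them.

\smallskip\noindent
\textbf{Step 1: exponential decay.} Let $\theta^0\notin\Hc$ have depth greater than $R$. We claim that
\begin{equation}\label{FBI}
\int_\a e^{i\ip\xi s-|\xi-ty'|^2/t}\prod_j\Fc_{i\xi}(X_j)\,d\mathsf p(\xi)=O(e^{-\varepsilon_2t})
\end{equation}
for some $\varepsilon_2>0$, uniformly for $(\theta,s,y')$ near $(\theta^0,0,y)$.

Take $|y'-y|\le\varepsilon_1/16$. Insert a smooth cutoff $\chi(\xi/t)$ which equals $1$ for $|\xi-ty|\le\varepsilon_1t/4$ and vanishes for $|\xi-ty|\ge\varepsilon_1t/2$. The error is exponentially small. By Lemma \ref{levi}, what remains is a finite sum of integrals
\begin{equation}\label{leviint}
\int_\a\mathsf m(\xi)\prod_j(\partial(P^0_{l_j})\Fc^0_{i\xi})(X_j')\,d\mathsf p_0(\xi),\qquad X_j'=u_j^{-1}X_j .
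\end{equation}
Here $\mathsf m(\xi)=\chi(\xi/t)\,g(i\xi)\,e^{i\ip\xi s-|\xi-ty'|^2/t}$, with $g$ holomorphic and polynomially bounded on $\mathcal B_t$. Up to a constant, \eqref{leviint} is the pairing of $\hat{\mathsf m}(x)$ with a $\theta'$-derivative of $U_0(\theta',x)$, where $\theta'=(X'_j)$.

The adjoint orbits of the centralizer of $y$ are contained in those of the whole algebra. Hence $\theta'\notin\Hc_0$. By induction, $U_0(\theta',x)=0$ for $|x|<\varepsilon$, for some $\varepsilon>0$ and all $\theta$ near $\theta^0$. It therefore suffices to show that, for $|s|\le\varepsilon/4$, the Schwartz seminorms of $\hat{\mathsf m}$ on $|x|\ge\varepsilon/2$ are exponentially small.

Let $0\le\vartheta\le1$ be a smooth function of $\xi/t$, supported where $\chi=1$ and equal to $1$ for $|\xi-ty|\le\varepsilon_1t/8$. Let $\varepsilon_3=\min(\varepsilon/8,\varepsilon_1/4)$. In the integral defining $\hat{\mathsf m}(x)$, deform $\xi$ to
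\[
\xi+i\varepsilon_3t\,\vartheta\,\frac{s-x}{|s-x|}.
\]
The exponential factor then has modulus at most
\[
\exp\bigl(-|\xi-ty'|^2/t+\varepsilon_3^2t\vartheta^2-\varepsilon_3t\vartheta|s-x|\bigr)\le\exp\bigl(-|\xi-ty'|^2/t-\varepsilon_3^2t\vartheta\bigr),
\]
which is exponentially small everywhere. The same argument applies to derivatives and polynomial multiples of $\mathsf m$. This proves \eqref{FBI}.

\smallskip\noindent
\textbf{Step 2: analyticity.} By compactness, \eqref{FBI} holds uniformly for all unit vectors $y'$. Up to an elementary factor, its left side is the FBI transform of $U(\theta,\cdot)$. The Bros--Iagolnitzer criterion \cite{Sj} says that such exponential decay gives a bounded holomorphic extension to a complex neighbourhood of $s=0$. The neighbourhood and the bound are locally uniform in $\theta$.

By (F1), $\mathcal L_{X_j}U=\Delta_sU$ for every $j$. Hence $U(\theta,is)$ is annihilated by $\sum_j\mathcal L_{X_j}+(q+1)\Delta_s$, which is elliptic with analytic coefficients. So $U$ is jointly analytic near $(\theta,0)$ whenever $\dep\theta>R$ and $\theta\notin\Hc$.

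\smallskip\noindent
\textbf{Step 3: continuation.} Choose a linear form $\ell$ with $\ell\ge0$ on $\Hc$ and $\ell(\theta^0)<0$. The set $\mathcal O=\{\dep\theta>R,\ \ell(\theta)<0\}$ is convex and disjoint from $\Hc$. The form $\ell$ is negative on some extreme ray of $(\overline{\a^+})^{q+1}$, and such a ray has only one nonzero component. Moving from $\theta^0$ along this ray, we reach an open part of $\mathcal O$ on which $|X_j|>1+\sum_{j'\ne j}|X_{j'}|$ for some $j$. There $U(\theta,s)=0$ for $|s|<1$, by (F1) and the Paley--Wiener statement in (F4). By Step 2, all Taylor coefficients of $U$ at $s=0$ vanish throughout $\mathcal O$.
\end{proof}

\section{Sufficiency of Horn's condition}\label{sufficiency}

Parts (ii) and (iii) of Theorem A reduce to a statement about sequences.

\begin{theorem}\label{sequence}
Let $\theta_n$ be a sequence in the interior of $\Hc$ with $\dep\theta_n\to\infty$. Then, along a subsequence,
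\[
\overline N(\theta_n)\asymp V(\theta_n)\prod_{\alpha>0}h_\alpha(\theta_n)^{(q-1)(k_\alpha-1)} .
\]
Under \eqref{hyp} the same holds for $N(\theta_n)$.
\end{theorem}

Indeed, suppose that no pair $(R,C)$ works in Theorem A. Then there are points $\theta_n$ of depth greater than $n$ at which the ratio of the two sides lies outside $[1/n,n]$. This contradicts Theorem \ref{sequence}. In particular, the constants in the proof below may depend on the sequence.

\begin{proof}
We may assume that $\theta_n=p_n+v_n$ is settled. Each form defining a facet of $\Hc$ either vanishes at $p_n$ or tends to $+\infty$ there. So, for large $n$, the point $p_n$ lies in $\Hc$, and the tangent cone $\mathcal C$ of $\Hc$ at $p_n$ does not depend on $n$. For $v$ in a given bounded set and $n$ large,
\begin{equation}\label{tangent}
p_n+v\in\Hc\iff v\in\mathcal C .
\end{equation}
Also $\dep p_n\to\infty$. Let $\mathcal E=\mathcal C\cap-\mathcal C$.

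\smallskip\noindent
\textbf{Step 1: a limit of the volume function.} Fix $e\in\Hc$ with $V(e)>0$, so that $e$ is an interior point. Put
\[
A_n=V(p_n+e),\qquad f_n=V(p_n+\cdot)/A_n .
\]
The dominant representative of $p_n+v$ is $p_n+v'$ with $|v'|\le|v|$. For $t=C(1+|v|)$ we have $te-v'\in\Hc$. By \eqref{mono},
\[
|V(p_n+v)|=V(p_n+v')\le V(p_n+te)\le V(tp_n+te)=t^dA_n .
\]
By Lemma \ref{localnorm}, $\|f_n\|_p\le C(1+|p|)^d$. The sequence $V^{p_n}/A_n$ is bounded in $\mathcal V$, so we may assume that it converges to some $f\in\mathcal V$. Then $\|f_n-f\|_p\to0$ locally uniformly in $p$, and therefore
\begin{equation}\label{conv}
\|f_n-f\|_*\to0 .
\end{equation}

By \eqref{tangent}, $f$ vanishes outside $\mathcal C$. If $v$ is interior to $\mathcal C$, then $p_n+v-\varepsilon(p_n+e)\in\Hc$ for some $\varepsilon>0$ and all large $n$. So $f(v)\ge\varepsilon^d>0$.

Next let $v\in\mathcal C$, $x\in\mathcal E$ and $L>1$. We have
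\[
p_n+v+x=(1-L^{-1})(p_n+v)+L^{-1}(p_n+v+Lx),
\]
and the last term lies in $\Hc$ for large $n$. So $f(v+x)\ge(1-L^{-1})^df(v)$. Letting $L\to\infty$ and exchanging $x$ with $-x$, we see that $f$ is invariant under $\mathcal E$.

\smallskip\noindent
\textbf{Step 2: identification of the limit.} As a function on $\mathcal E^\perp$, $f$ is supported in a pointed cone, and its Laplace transform is positive on the open dual cone. By \eqref{defV}, for every $W$-invariant polynomial $P$ the distribution $P(\partial_{X_j})f$ does not depend on $j$. Hence the components of each vector of $\mathcal E^\perp$ are $W$-conjugate. A real vector space is not a finite union of proper subspaces, so
\[
\mathcal E^\perp=\{(u_1\lambda,\dots,u_q\lambda,\lambda)\colon\lambda\in\z\}
\]
for some $u_j\in W$ and some subspace $\z\subset\a$. Put $u_{q+1}=1$, and let $\pr v$ be the orthogonal projection of $\sum_ju_j^{-1}v_j$ on $\z$. Then $\ker\pr=\mathcal E$ and $f=f_0\circ\pr$. The cone $\mathcal C_\z=\pr\mathcal C$ is pointed; let $\Omega\subset\z$ be its open dual cone. Let $\bar\alpha$ be the projection of $\alpha^\vee$ on $\z$, so that $\pr x_{\alpha,j}=\bar\alpha$ for all $j$.

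Let $\Sigma_\z=\Sigma\cap\z^\perp$ and $\mathcal D=\prod_{\alpha\in\Sigma^+\setminus\Sigma_\z}\partial_\alpha^{q-1}$. By \eqref{VT}, $\mathcal DV$ is a measure carried by the subspaces
\[
\Bigl\{\theta\colon X_{q+1}+\sum_{j\le q}w_jX_j\in\operatorname{span}\Sigma_\z\Bigr\}\qquad(w_j\in W).
\]
The same is true with any element of $\mathcal V$ in place of $V$. These subspaces have codimension $r-\rank\Sigma_\z\ge\dim\z$. On the other hand, $\mathcal Df$ is invariant under $\mathcal E$, which has codimension $\dim\z$, and $\mathcal Df\ne0$, as its Laplace transform shows. It follows that
\begin{equation}\label{corank}
\dim\z=r-\rank\Sigma_\z,
\end{equation}
and that $\mathcal Df$ is a multiple of Lebesgue measure on $\mathcal E$.

The Laplace transform of $f_0$ is therefore a multiple of $\prod_{\Sigma^+\setminus\Sigma_\z}\lambda_\alpha^{1-q}$. It is finite on $\Omega$, so none of these $\lambda_\alpha$ vanishes there. Let
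\[
\Psi=\{\alpha\in\Sigma\colon\lambda_\alpha>0\text{ on }\Omega\}.
\]
Then $\Sigma=\Psi\sqcup\Sigma_\z\sqcup-\Psi$, and the Laplace transform of $f_0$ is $c_2\prod_{\alpha\in\Psi}\lambda_\alpha^{1-q}$ with $c_2>0$.

Let $\omega_\alpha$ be the $(q-1)$-st convolution power of $(1-e^{-t})^{k_\alpha-1}\mathbf 1_{t>0}$. Its Laplace transform is $(b_\alpha(z)/z)^{q-1}$, and $\omega_\alpha(t)\asymp t^{(q-1)k_\alpha-1}$ for bounded $t$. Let $\Lambda_k$ be the density on $\z$ of the image of $\prod_{\alpha\in\Psi}\omega_\alpha(t_\alpha)dt_\alpha$ under $t\mapsto\sum t_\alpha\bar\alpha$. When $\z=0$ this means $\Lambda_k=1$. We have shown that $f_0=c_2\Lambda_1$. Comparing supports, we see that $\mathcal C_\z$ is generated by the $\bar\alpha$, $\alpha\in\Psi$.

\smallskip\noindent
\textbf{Step 3: the leading term.} We claim that
\begin{equation}\label{leading}
\nu*f=c_2\,\Lambda_k\circ\pr .
\end{equation}
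For $\alpha\in\Psi$, let $e_\alpha+1$ be the number of $j\le q+1$ with $u_j\alpha<0$. Since $b_\alpha(0)=1$, formula \eqref{nuhat} shows that the Fourier transform of $\pr_*\nu$ is the restriction to $i\z$ of
\[
\mathsf B(\lambda)=\prod_{\alpha\in\Psi}b_\alpha(\lambda_\alpha)^{q-1-e_\alpha}\,b_\alpha(-\lambda_\alpha)^{e_\alpha}.
\]
Fix $\lambda\in\Omega$, and group the roots of $\Psi$ according to their $W$-orbit and the value of $\lambda_\alpha$. It suffices to show that $\sum e_\alpha=0$ in each group. For then $\mathsf B=\prod_\Psi b_\alpha(\lambda_\alpha)^{q-1}$ on $\Omega$, hence on $\z_\C$, and \eqref{leading} follows.

These sums do not depend on $k$. To compute them we may thus assume that the values of $k$ on the $W$-orbits exceed $1$ and are algebraically independent over the field generated by the $\lambda_\alpha$. Apply Proposition \ref{diff} with no differences. With Proposition \ref{transfer} and \eqref{conv}, it shows that $c_1^{1-q}N(p_n+\cdot)/A_n\to\nu*f$ locally uniformly. By Proposition \ref{support}, $\nu*f$ is supported in $\mathcal C$. Applying $\mathcal D$, we find that $\pr_*\nu$ is supported in $\mathcal C_\z$. Consequently $t\mapsto\mathsf B(t\lambda)$ has no pole with $\operatorname{Re}t>0$.

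For $t>0$, the factor $b_\alpha(t\lambda_\alpha)$ has no zeros or poles. The factor $b_\alpha(-t\lambda_\alpha)$ has simple zeros at $t\lambda_\alpha=k_\alpha,k_\alpha+1,\dots$ and simple poles at $t\lambda_\alpha=1,2,\dots$. By the choice of $k$, the zeros belonging to one group differ from those of the other groups and from all the poles. So each group has $\sum e_\alpha\ge0$. If one of these sums were positive, $\mathsf B(t\lambda)$ would have a pole at $t=1/\lambda_\alpha$. This proves \eqref{leading}.

\smallskip\noindent
\textbf{Step 4: the size of the leading term.} The points $y_n=\pr v_n$ form a bounded sequence in the interior of $\mathcal C_\z$. We drop the index $n$. For $\alpha\in\Psi$ put
\[
t_\alpha^*=\max\{t\colon y-t\bar\alpha\in\mathcal C_\z\}.
\]
By \eqref{tangent}, $h_\alpha(\theta)=\min(1,t^*_\alpha)\asymp t_\alpha^*$ for $\alpha\in\Psi$, and $h_\alpha(\theta)=1$ for $\alpha\in\Sigma_\z$.

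The number $t_\alpha^*$ is the maximum of $t_\alpha$ on the polytope $\{t\in\R_+^\Psi\colon\sum t_\alpha\bar\alpha=y\}$. Averaging the maximizers gives a point $t^0$ of this polytope with $t^0_\alpha\ge t_\alpha^*/|\Psi|$ for all $\alpha$. Choose $I'\subset\Psi$ with $|I'|=\dim\z$ so as to maximize $|\det(t_\alpha^*\bar\alpha)_{\alpha\in I'}|$. By Cramer's rule, each $t_\alpha^*\bar\alpha$ has coordinates in $[-1,1]$ in this basis. Put
\[
\mathsf E'_k=\prod_{\alpha\in\Psi}(t_\alpha^*)^{(q-1)k_\alpha}\Big/\prod_{\alpha\in I'}t^*_\alpha .
\]

Suppose first that \eqref{hyp} holds, so that $(q-1)k_\alpha\ge1$. Write $\Lambda_k(y)$ as an integral over the polytope, in the coordinates $t_\alpha$ with $\alpha\notin I'$. The inequalities $t_\alpha\le t_\alpha^*$ give an upper bound. For a lower bound, restrict these coordinates to $|t_\alpha-t_\alpha^0|\le\varepsilon t_\alpha^*$, with $\varepsilon$ small. There all the $t_\alpha$, including those with $\alpha\in I'$, are comparable to $t_\alpha^*$. Hence
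\begin{equation}\label{size}
\Lambda_k(y)\asymp\mathsf E'_k .
\end{equation}

Now let $k>0$ be arbitrary, and let $\Theta$ be the measure (M) with $h_\alpha=h_\alpha(\theta)$. Let $\mathcal Z=\sum_{\alpha\in\Psi}[-1,1]\,t_\alpha^*\bar\alpha$. The density of $\pr_*\Theta$ is at most $C/\prod_{I'}t_\alpha^*$, and it is comparable to this bound on $\varepsilon\mathcal Z$. Since $y-t_\alpha^*\bar\alpha\in\mathcal C_\z$, the condition on the support of $\varphi$ gives
\begin{equation}\label{half}
\tfrac12y\pm x\in\mathcal C_\z\qquad\text{for }x\in\operatorname{supp}\pr_*\Theta .
\end{equation}
So only points with $t_\alpha\le\frac32t_\alpha^*$ for all $\alpha\in\Psi$ contribute to $(\pr_*\Theta*\Lambda_k)(y)$. This gives an upper bound, and the box $|t_\alpha-t_\alpha^0|\le\varepsilon t_\alpha^*$ gives a lower bound. We obtain
\begin{equation}\label{sizeav}
(\pr_*\Theta*\Lambda_k)(y)\asymp\mathsf E'_k .
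\end{equation}

\smallskip\noindent
\textbf{Step 5: the error term.} Take $s_\alpha=2t_\alpha^*$ in \eqref{defD}, and let $\Theta$ be as in (P) or (M). By \eqref{corank}, $I'$ together with a basis of $\Sigma_\z$ is a basis of $\a$. So $\mathsf E_k(s)\le C\mathsf E'_k$.

For any function $g$, $\mathsf Dg(v_n)$ equals $g(v_n)$ plus a combination of values $g(v')$ at points with
\[
\pr v'\in y-2t_\alpha^*\bar\alpha-\mathcal C_\z\qquad\text{for some }\alpha\in\Psi.
\]
For such a point, $v'-\operatorname{supp}\Theta$ does not meet $\mathcal C$. Otherwise \eqref{half} would give $\frac32y-2t^*_\alpha\bar\alpha\in\mathcal C_\z$, contrary to the definition of $t_\alpha^*$.

Consider
\[
G_n=c_1^{1-q}A_n^{-1}N(p_n+\cdot)-\nu*f .
\]
By Proposition \ref{support}, \eqref{tangent} and \eqref{leading}, $G_n$ vanishes outside $\mathcal C$ on any given bounded set, for large $n$. Therefore
\[
(\Theta*G_n)(v_n)=\mathsf D(\Theta*G_n)(v_n).
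\]
By Proposition \ref{transfer},
\[
G_n=\nu*(f_n-f)+\sum_{\gamma\ne0}e^{-\ip\gamma{p_n}}\,e^{-\ip\gamma\cdot}\,M_\gamma*\nu*f_n .
\]
Proposition \ref{diff} and \eqref{conv} now give
\[
|(\Theta*G_n)(v_n)|\le C\Bigl(\|f_n-f\|_*+\|f_n\|_*\sum_{\gamma\ne0}(Ce^{-\dep p_n})^{|\gamma|}\Bigr)\mathsf E_k(s)=o(\mathsf E_k').
\]
In case (P), it follows from \eqref{leading} and \eqref{size} that
\begin{equation}\label{asym}
N(\theta_n)=c_1^{q-1}c_2A_n\Lambda_k(y_n)(1+o(1))\asymp A_n\mathsf E_k'.
\end{equation}
In case (M), it follows from \eqref{sizeav} that $\overline N(\theta_n)\asymp A_n\mathsf E'_k$.

Finally, the multiplicity $k=1$ satisfies \eqref{hyp}, and for it $N=c_1^{q-1}V$. So
\begin{equation}\label{asymV}
V(\theta_n)=c_2A_n\Lambda_1(y_n)(1+o(1))\asymp A_n\mathsf E'_1 .
\end{equation}
Since $\mathsf E_k'/\mathsf E_1'\asymp\prod_{\alpha>0}h_\alpha(\theta_n)^{(q-1)(k_\alpha-1)}$, the theorem is proved.
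\end{proof}

\section{Applications}\label{applications}

Let $G/K$ be an irreducible symmetric space of noncompact type and rank at least $2$, with reduced restricted root system and multiplicities $m_\alpha$. Its spherical functions are the $F_\lambda$ for the doubled root system, with $k=m/2$ \cite{HS}. Theorem A gives the following.

\begin{cor}
At sufficiently large depth, the radial density of $\delta^\natural_{e^{X_1}}\star\dots\star\delta^\natural_{e^{X_q}}$ is comparable, on the interior of its support, to
\[
e^{-\ip\rho{X_1+\dots+X_q-H}}\,V(X_1,\dots,X_q,H^*)\prod_{\alpha>0}h_\alpha^{(q-1)(m_\alpha-2)/2}.
\]
This holds pointwise if $q\ge4$ or if all $m_\alpha\ge2$. It always holds after the averaging of Definition \ref{average}.
\end{cor}

Among the spaces of \cite{GS3}, the estimate is pointwise for $\mathbf{Sp}(p,p)$ with two factors, and for $\mathbf{SO}_0(p,p)$, $p\ge3$, and $\mathbf{SU}(p,p)$ with four. Some restriction in multiplicity one is natural, since the flat Horn density of real symmetric $3\times3$ matrices is unbounded \cite{CZ}.

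The proof also gives exact asymptotics.

\begin{cor}
Assume \eqref{hyp}. Every sequence as in Theorem \ref{sequence} has a subsequence along which
\[
\frac{N(\theta_n)}{V(\theta_n)}\sim c_1^{q-1}\frac{\Lambda_k(y_n)}{\Lambda_1(y_n)}.
\]
In particular, $N(\theta)/V(\theta)\to c_1^{q-1}$ as the distance from $\theta\in\Hc$ to the boundary of $\Hc$ tends to infinity.
\end{cor}

\begin{proof}
Divide \eqref{asym} by \eqref{asymV}. In the last case $\mathcal C$ is the whole space, so $\z=0$.
\end{proof}

For $q=2$, the quotient $\Lambda_k(y)/\Lambda_1(y)$ is the mean value of $\prod_{\alpha\in\Psi}(1-e^{-t_\alpha})^{k_\alpha-1}$ on the polytope $\{t\ge0\colon\sum t_\alpha\bar\alpha=y\}$.

\begin{cor}
Let $k\ge1$. In the region of Theorem A, the kernel is within a constant factor of a log-concave function of $H$. The constant does not depend on $X_1,\dots,X_q$.
\end{cor}

\begin{proof}
Each $h_\alpha$ is a minimum of affine functions of $H$, and $V$ is log-concave in $H$ by Okounkov's theorem \cite{Ok}. So $E$ is log-concave.
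\end{proof}

\section{Conclusion}

Away from the walls, the multiplicities affect the size of the kernel only through $\rho$ and through one power of a distance for each positive root. For $k\ge1$ and sufficiently regular $X$ and $Y$, the distribution $\mu_{X,Y}$ is a positive measure except possibly within a fixed distance of the walls. Its sign near the walls, and its pointwise sign when some $k_\alpha<1$, are not decided here. Neither is the positivity problem for Bessel functions, which is the limiting case where all the arguments tend to the origin.

\end{document}
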